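# A short proof of Hampe's theorem on the intersection ring of matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, over the integers, of all parts of Hampe's structure theorem for the intersection ring of matroids. The nested basis comes from one linear relation among flags and one unitriangular matrix. The product is reduced to the corank-one case by doubling the ground set. The polytope algebra is identified by one dissection of a simplex and one volume computation.

## 1. Introduction

Let $E=\{1,\dots,n\}$, with $n\ge1$. A *flag* of length $r$ is a chain
$$\mathcal F=(\emptyset=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_r=E).$$
Its $j$-th *block* is $F_j\setminus F_{j-1}$. For a matroid $M$ on $E$, put $v_M(\mathcal F)=1$ if $\mathcal F$ is a maximal chain of flats of $M$, and $v_M(\mathcal F)=0$ otherwise. Thus $v_M=0$ if $M$ has a loop. Let $\mathbb M_{r,n}$ be the $\mathbb Z$-span of the $v_M$ with $M$ of rank $r$, and let $\mathbb M_n=\bigoplus_{r=1}^n\mathbb M_{r,n}$.

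The *intersection* $M\wedge N$ is the matroid whose spanning sets are the sets $X\cap Y$, where $X$ spans $M$ and $Y$ spans $N$. This operation is dual to matroid union. It is commutative and associative, with identity $U_{n,n}$. A flat is *cyclic* if it is a union of circuits, that is, if deleting any one element preserves its rank. A matroid is *nested* if its cyclic flats form a chain.

**Theorem** (Hampe [H]).

1. *The rule $v_M\cdot v_N=v_{M\wedge N}$ makes $\mathbb M_n$ a commutative ring with identity $v_{U_{n,n}}$. It is graded by corank and generated in corank one.*
2. *The loopless nested matroids of rank $r$ form a $\mathbb Z$-basis of $\mathbb M_{r,n}$. Their number is the Eulerian number counting permutations of $E$ with $r-1$ ascents.*
3. *Derksen's $\mathcal G$-invariant of loopless matroids induces a $\mathbb Z$-linear map on $\mathbb M_n$.*
4. *$\mathbb M_n$ is isomorphic, as a graded ring, to the cohomology (Chow) ring of the permutohedral toric variety. The product $\mathbb M_{r,n}\times\mathbb M_{n-r+1,n}\to\mathbb M_{1,n}\cong\mathbb Z$ is a perfect pairing.*
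5. *$\mathbb M_n$ is isomorphic to the subring of McMullen's polytope algebra generated by the polytopes of all matroids on $E$.*

Hampe proves part 5 over $\mathbb Q$. We prove it over $\mathbb Z$ and also recover his isomorphism.

### Previous proofs

Hampe obtains the product from tropical intersection theory and Speyer's theorem on stable intersections of tropical linear spaces [Sp]. He proves that nested matroids span by developing a theory of cyclic reductions, which leads to a Möbius-function expansion. For parts 4 and 5 he invokes the Betti numbers and Poincaré duality of the permutohedral variety, and the general comparison of the polytope algebra with Chow rings [FS].

The simplest later treatments that I know are the following.

- Backman, Eur and Simpson [BES] identify nested matroids with a monomial basis of the Chow ring. They use the Feichtner–Yuzvinsky Gröbner basis [FY], Speyer's theorem and toric Poincaré duality.
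- Larson [L] proves the monomial basis theorem and Poincaré duality by elementary means, for Chow rings of all matroids. He uses quadratic straightening, the Hall–Rado formula, projection formulas and a triangular pairing. These results do not give the product of two arbitrary matroid classes.
- Eur, Huh and Larson [EHL] recover the additive structure and the product from the equivariant $K$-theory of the stellahedral variety. Their comparison of polytope algebras with $K$-rings, together with the exceptional isomorphism of [BEST, LLPP], gives a route to part 5 over $\mathbb Z$.

### What is new

The contribution is the proof. To my knowledge, the following three shortcuts are new.

- **Straighten flags, rather than matroids or monomials.** A single linear relation shows that certain flags span the Chow ring (Lemma 1). The triangular matrix that proves independence of the nested matroids then also proves that they span. The idea of such a matrix is due to Hampe, and also appears in [BES, L].
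- **Double the ground set.** The intersection $M\wedge N$ is obtained from $M\oplus N$ by $n$ fixed corank-one intersections, so it is bilinear (Lemma 5). This is a combinatorial form of reduction to the diagonal; compare [FR] and the classical construction of matroid union.
- **Test the polytope algebra in top degree.** A dissection of a simplex defines the map in part 5, and one volume shows that it is injective.

The proof uses textbook matroid theory [O], Euler's generating function, and the two standard presentations of a toric Chow ring stated below. It does not assume Speyer's theorem, Poincaré duality, the Betti numbers, a Gröbner basis, or any structure theorem for the polytope algebra. No lemma of [H] is used. Hampe's Möbius-function expansion is not needed, but an appendix gives a short proof of it too.

## 2. Preliminaries

We write $X+a$ for $X\cup\{a\}$, and $\mathcal G+T$ for the flag obtained by inserting the set $T$ into the flag $\mathcal G$.

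### The Chow ring

The cones of the normal fan of the permutohedron correspond to flags. The cone of $\mathcal F$ is spanned by the indicator vectors of $F_1,\dots,F_{r-1}$ in $\mathbb R^E/\mathbb R(1,\dots,1)$. Let $A=\bigoplus_kA^k$ be the Chow ring of its toric variety, which is also the integral cohomology ring. The general presentations for smooth projective toric varieties read as follows.

**As a ring** [F, §5.2], $A$ has generators $x_T$ of degree one, for $\emptyset\ne T\subseteq E$, and defining relations
$$x_Sx_T=0\quad(S,T\text{ incomparable}),\qquad \sum_{T\ni a}x_T=0\quad(a\in E).\tag{1}$$
Eliminating the auxiliary generator $x_E$ gives the usual form.

**As a group** [FS, Proposition 1.1 of the arXiv version], $A$ has generators $x_{\mathcal F}=x_{F_1}\cdots x_{F_{r-1}}$, one for each flag. The defining relations are
$$\sum_{G_{j-1}+a\,\subseteq\, T\,\subsetneq\, G_j}x_{\mathcal G+T}\;=\sum_{G_{j-1}+b\,\subseteq\, T\,\subsetneq\, G_j}x_{\mathcal G+T},\tag{2}$$
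where $a,b$ lie in the $j$-th block of a flag $\mathcal G$.

Each $v_M$ respects (2). Indeed, suppose that $\mathcal G+T$ is a maximal chain of flats for some $T$ strictly between $G_{j-1}$ and $G_j$. Then each side contains exactly one maximal chain of flats, given by $T=\operatorname{cl}(G_{j-1}+a)$ and by $T=\operatorname{cl}(G_{j-1}+b)$ respectively. Otherwise neither side contains one. Setting $v_M(x_{\mathcal F})=v_M(\mathcal F)$, we obtain
$$\mathbb M_n\subseteq\operatorname{Hom}(A,\mathbb Z).$$

### Corank-one matroids

For $\emptyset\neq S\subseteq E$, let $H_S$ be the corank-one matroid whose only circuit is $S$. Its spanning sets are $E$ and the sets $E\setminus\{s\}$ with $s\in S$. Therefore
$$X\text{ spans }M\wedge H_S\iff X+s\text{ spans }M\text{ for some }s\in S.\tag{3}$$

Suppose $M$ is loopless, with rank function $\operatorname{rk}$. By (3), the least number of elements that must be added to $X$ to span $M\wedge H_S$ is $\operatorname{rk}E-\max_{s\in S}\operatorname{rk}(X+s)$. For $X=\emptyset$ this is $\operatorname{rk}E-1$. Subtracting gives
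$$\operatorname{rk}_{M\wedge H_S}(X)=\min\{\operatorname{rk}X,\ \operatorname{rk}(X\cup S)-1\}.\tag{4}$$

## 3. The basis

Call a flag *standard* if, whenever a singleton block $\{a\}$ is followed by another block, $a$ exceeds every element of that next block.

**Lemma 1.** *The $x_{\mathcal F}$ with $\mathcal F$ standard span $A$.*

*Proof.* Give $\mathcal F$ the weight $\sum_j\sum_{e\in F_j}e$. If $\mathcal F$ is not standard, then some block $j$ is $\{a\}$ and block $j+1$ contains some $b>a$. Delete $F_j$ and apply (2) to $a,b$. One term is $x_{\mathcal F}$. In every other term, $T$ properly contains $F_{j-1}+a$ or contains $F_{j-1}+b$. So $x_{\mathcal F}$ is an integer combination of heavier flags. Descending induction on the weight finishes the proof. ∎

Call $F_j$ a *corner* of $\mathcal F$ if $j=0$ or the $j$-th block has at least two elements. For $i<j$ we have
$$|F_j\setminus F_i|\ge j-i,\quad\text{with strict inequality if $F_j$ is a corner.}\tag{5}$$

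A standard flag is determined by its corners and their indices. Between consecutive corners $F_p\subsetneq F_q$, the singleton blocks are the $q-p-1$ largest elements of $F_q\setminus F_p$, in decreasing order. After the last corner, the remaining elements appear in decreasing order. Thus standard flags correspond bijectively to lists of corners $Z_i$ and indices $r_i$ satisfying
$$\emptyset=Z_0\subsetneq\dots\subsetneq Z_k\subseteq E,\qquad r_0=0,\qquad 0<r_i-r_{i-1}<|Z_i\setminus Z_{i-1}|.\tag{6}$$
The length of the flag is $r_k+|E\setminus Z_k|$.

For a flag $\mathcal F$ of length $r$, let $S_1,\dots,S_{n-r}$ list each $F_j$, $j\geq1$, exactly $|F_j\setminus F_{j-1}|-1$ times. Define
$$N_{\mathcal F}=H_{S_1}\wedge\dots\wedge H_{S_{n-r}}.$$
The factors are loopless, and the empty intersection is $U_{n,n}$. The next lemma is the familiar parametrization of nested matroids.

**Lemma 2.** *The matroid $N_{\mathcal F}$ has $\mathcal F$ as a maximal chain of flats, and its rank function is*
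$$\rho(X)=\min_{0\le i\le r}\big(i+|X\setminus F_i|\big).\tag{7}$$
*The map $\mathcal F\mapsto N_{\mathcal F}$ is a bijection from standard flags of length $r$ to loopless nested matroids of rank $r$.*

*Proof.* Put
$$\rho_m(X)=\min_{J\subseteq\{1,\dots,m\}}\Big(\big|X\cup\textstyle\bigcup_{l\in J}S_l\big|-|J|\Big).$$
Each union of sets $S_l$ is some $F_i$, and exactly $|F_i|-i$ of the $S_l$ lie in $F_i$. Hence $\rho_{n-r}=\rho$, and $\rho_m\ge\rho>0$ on nonempty sets. By (4) and induction, the intersection of the first $m$ factors has rank function $\rho_m$ and is loopless. This proves (7).

By (5), $\rho(F_j)=j$, and $\rho(F_j+e)=j+1$ for $e\notin F_j$. So $\mathcal F$ is a maximal chain of flats.

We claim that the cyclic flats are exactly the corners. If $F_j$ is a corner, then by (5) the minimum defining $\rho(F_j)$ is attained only at $i=j$. Deleting one element therefore preserves the rank. Conversely, let $Z$ be a cyclic flat, and let $i$ be the least index attaining $\rho(Z)$. Deleting an element of $Z\setminus F_i$ would lower the rank, and adding an element of $F_i\setminus Z$ would preserve it. So $Z=F_i$. This is a corner, since otherwise $i-1$ would attain the minimum too.

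Finally, the cyclic flats $Z_i$ of any loopless nested matroid, with their ranks $r_i$, satisfy (6), because $Z_{i-1}$ is a flat and $Z_i$ is cyclic. These data determine the matroid, since every matroid satisfies
$$\operatorname{rk}X=\min_{Z\text{ cyclic flat}}\big(\operatorname{rk}Z+|X\setminus Z|\big).\tag{8}$$
The minimum in (8) is attained at the closure of the union of the circuits in $X$. ∎

**Lemma 3.** *If $\mathcal F\ne\mathcal G$ are standard and $v_{N_{\mathcal F}}(\mathcal G)=1$, then $\sum_j|G_j|<\sum_j|F_j|$.*

*Proof.* The two flags have the same length, and $\rho(G_j)=j$. For each $j$, choose $i$ with $j=i+|G_j\setminus F_i|$. Then $i\le j$, and (5) gives
$$|G_j|\le|F_i|+j-i\le|F_j|.$$
Suppose $|G_j|=|F_j|$ for all $j$. Then the flags have their corners at the same indices. At such an index, (5) forces $i=j$, so $G_j=F_j$. Both flags are standard, so $\mathcal G=\mathcal F$. ∎

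**Proof of part 2.** Order the standard flags by $\sum_j|F_j|$. By Lemmas 2 and 3, the square matrix $\big(v_{N_{\mathcal F}}(x_{\mathcal G})\big)$ is triangular with ones on the diagonal. It is therefore invertible over $\mathbb Z$. Hence the spanning set in Lemma 1 is a basis of $A$, and the $v_{N_{\mathcal F}}$ form a basis of $\operatorname{Hom}(A,\mathbb Z)$. They lie in $\mathbb M_n$, so
$$\mathbb M_n=\operatorname{Hom}(A,\mathbb Z),\qquad\mathbb M_{r,n}=\operatorname{Hom}(A^{r-1},\mathbb Z),\tag{9}$$
and the loopless nested matroids of rank $r$ form a basis of $\mathbb M_{r,n}$.

It remains to count the data (6), with $q$ marking the length of the flag. Such data consist of a sequence of disjoint sets $Z_i\setminus Z_{i-1}$, followed by the remaining set $E\setminus Z_k$. A set of size $m$ contributes $q+\dots+q^{m-1}$ in the sequence, and $q^m$ as the remaining set. The exponential generating function is therefore
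$$\frac{e^{qt}}{1-\sum_{m\ge2}(q+\dots+q^{m-1})\,t^m/m!}=\frac{1-q}{1-qe^{(1-q)t}}.$$
By Euler's formula [St, Proposition 1.4.5], this equals $1+\sum_{n\ge1}\sum_{w\in\mathfrak S_n}q^{1+\operatorname{asc}(w)}\,t^n/n!$. ∎

## 4. The product

Following [BES], put $h_S=-\sum_{T\supseteq S}x_T$ for $S\neq\emptyset$. By Möbius inversion, these elements generate the ring $A$. The next lemma is a form of [BES, Theorem 3.2.3], which we prove directly.

**Lemma 4.** *For every matroid $M$ and every $y\in A$, we have $v_M(h_Sy)=v_{M\wedge H_S}(y)$.*

*Proof.* By (3), a loop of $M$ is a loop of $M\wedge H_S$, and then both sides vanish. So let $M$ be loopless. We may take $y=x_{\mathcal G}$.

Let $j$ be least with $S\subseteq G_j$, and choose $a\in S\setminus G_{j-1}$. By (1), $h_S=\sum_{T\ni a,\;T\not\supseteq S}x_T$. Such a set $T$ is comparable with all members of $\mathcal G$ only if it lies strictly between $G_{j-1}$ and $G_j$. Thus
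$$h_Sx_{\mathcal G}=\sum_{G_{j-1}+a\,\subseteq\, T\,\subsetneq\, G_j,\ \ T\not\supseteq S}x_{\mathcal G+T}.$$
When we apply $v_M$, only $T=\operatorname{cl}(G_{j-1}+a)$ can contribute. The value is $1$ if the following two conditions hold, and $0$ otherwise:

- (a) each $G_i$ is a flat of $M$, of rank $i$ for $i<j$ and of rank $i+1$ for $i\ge j$;
- (b) $d(G_{j-1})\ge2$, where $d(X)=\operatorname{rk}(X\cup S)-\operatorname{rk}X$.

By (4), the flats of $M\wedge H_S$ are of two kinds. They are the flats $X$ of $M$ containing $S$, whose rank drops by one, and those with $d(X)\ge2$, whose rank is unchanged. By submodularity, $d(G_i)\ge d(G_{j-1})$ for $i<j$. So (a) and (b) say exactly that each $G_i$ is a flat of rank $i$ in $M\wedge H_S$. ∎

**Lemma 5.** *There is a bilinear operation $\beta$ on integer-valued functions on flags such that $v_{M\wedge N}=\beta(v_M,v_N)$ for all matroids $M,N$ on $E$.*

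*Proof.* Let $N'$ be a copy of $N$ on $E'=\{1',\dots,n'\}$. For $X\subseteq E$, call $\widehat X=X\cup X'$ the *double* of $X$. On $E\sqcup E'$, consider
$$L=(M\oplus N')\wedge H_{\{1,1'\}}\wedge\dots\wedge H_{\{n,n'\}}.$$
By (3), a set spans $L$ if and only if it spans $M\oplus N'$ after adjoining one suitably chosen element from each pair $\{i,i'\}$. This has two consequences.

First, a spanning set of $L$ that contains a pair still spans when one element of the pair is deleted, since we can choose to adjoin that element. So no hyperplane (maximal nonspanning set) of $L$ contains exactly one element of a pair. Every hyperplane is therefore a double.

Second, $\widehat X$ spans $L$ if and only if, for some $J\subseteq E$, the set $X\cup J$ spans $M$ and the set $X\cup(E\setminus J)$ spans $N$. This is equivalent to $X$ spanning $M\wedge N$. Indeed, these two sets intersect in $X$. Conversely, if $X=Y_1\cap Y_2$ with $Y_1$ spanning $M$ and $Y_2$ spanning $N$, take $J=Y_1$.

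So the hyperplanes of $L$ are the doubles of the hyperplanes of $M\wedge N$. Taking intersections, the same holds for flats. Lemma 4, applied on $E\sqcup E'$, now gives
$$v_{M\wedge N}(\mathcal F)=v_L(\widehat{\mathcal F})=v_{M\oplus N'}\big(h_{\{1,1'\}}\cdots h_{\{n,n'\}}\,x_{\widehat{\mathcal F}}\big).$$
The last argument is an integer combination of classes $x_{\mathcal K}$ of flags on $E\sqcup E'$, and it does not depend on $M$ or $N$.

The lattice of flats of $M\oplus N'$ is the product of those of $M$ and $N'$. Hence $v_{M\oplus N'}(\mathcal K)=0$ if some block of $\mathcal K$ meets both $E$ and $E'$. Otherwise it equals $v_M(\mathcal K_1)\,v_{N'}(\mathcal K_2)$, where $\mathcal K_1$ and $\mathcal K_2$ are the flags formed by the blocks in $E$ and in $E'$, in their given order. In both cases it is bilinear in $(v_M,v_N)$. ∎

**Proof of parts 1 and 4.** By Lemma 5 the product is well defined. It inherits commutativity, associativity and its identity from $\wedge$.

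Write $\deg=v_{U_{n,n}}$. Using (9), define
$$\Phi:A\to\mathbb M_n,\qquad\Phi(a)(y)=\deg(ay).$$
By Lemma 4,
$$\Phi(h_{S_1}\cdots h_{S_k})=v_{H_{S_1}\wedge\dots\wedge H_{S_k}}=v_{H_{S_1}}\cdots v_{H_{S_k}}.$$
Since the $h_S$ generate $A$, the map $\Phi$ is a ring homomorphism. Every basis element $v_{N_{\mathcal F}}$ is a product of this form. So $\mathbb M_n$ is generated in corank one, and $\Phi$ is surjective. By Section 3, its source and target are free of the same finite rank. Hence $\Phi$ is an isomorphism.

The functional $\deg$ vanishes outside degree $n-1$. Thus $\Phi$ restricts to isomorphisms
$$A^{n-r}\xrightarrow{\ \sim\ }\operatorname{Hom}(A^{r-1},\mathbb Z)=\mathbb M_{r,n}.$$
This shows that $\mathbb M_n$ is graded by corank. It also says that $(a,b)\mapsto\deg(ab)$ is a perfect pairing on $A^{n-r}\times A^{r-1}$. This is the pairing in part 4, because $\mathbb M_{1,n}\cong\mathbb Z$ by evaluation at $1\in A$, and $(\Phi(a)\Phi(b))(1)=\deg(ab)$. ∎

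## 5. The $\mathcal G$-invariant

For an ordering $w=(w_1,\dots,w_n)$ of $E$, let $B_w(M)$ be the set of positions $i$ with $w_i\notin\operatorname{cl}\{w_1,\dots,w_{i-1}\}$. Derksen's invariant [D] is $\mathcal G(M)=\sum_w[B_w(M)]$, an element of the free abelian group on sets of positions. The following grouping by flags is the idea behind the catenary formula of Bonin and Kung [BK].

**Proof of part 3.** Call $\mathcal F$ *$w$-greedy* if, for each $j\geq1$, the first element of $E\setminus F_{j-1}$ in the order $w$ lies in $F_j$. Let $B_w(\mathcal F)$ be the set of positions of these elements. A loopless matroid $M$ has exactly one $w$-greedy maximal chain of flats, obtained by taking successive closures. For that chain, $B_w(\mathcal F)=B_w(M)$. Hence
$$\mathcal G(M)=\sum_w\ \sum_{\mathcal F\ w\text{-greedy}}v_M(\mathcal F)\,[B_w(\mathcal F)],$$
which is linear in $v_M$. ∎

## 6. The polytope algebra

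McMullen's polytope algebra $\Pi$ [M] is generated as a group by the classes $[P]$ of polytopes in $\mathbb R^{n-1}$. Translates have the same class, and $[P\cup Q]+[P\cap Q]=[P]+[Q]$ whenever $P\cup Q$ is convex. The product is $[P][Q]=[P+Q]$. Volume in $\mathbb R^{n-1}$ respects the relations, so it defines an additive map $\operatorname{vol}:\Pi\to\mathbb R$.

A polytope in $\mathbb R^E$ with constant coordinate sum is placed in $\mathbb R^{n-1}$ by forgetting the last coordinate. Let $P_M$ be the convex hull of the indicator vectors of the bases of $M$. Let $R\subseteq\Pi$ be the subring generated by all $[P_M]$, with loops allowed. The simplex $\Delta_S=\operatorname{conv}\{e_i:i\in S\}$ is the polytope of the rank-one matroid whose nonloops are the elements of $S$.

**Proof of part 5.** Put $y_S=[\Delta_S]-1\in R$. By part 4, it suffices to show that $h_S\mapsto y_S$ defines an isomorphism $\psi:A\to R$.

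*The map exists.* Let $W=S\cup T$, and write $u(S)=\sum_{i\in S}u_i$. Consider
$$\Delta_W+\Delta_S=\{u\in2\Delta_W:u(S)\ge1\},\qquad\Delta_W+\Delta_T=\{u\in2\Delta_W:u(T)\ge1\}.$$
Their union is $2\Delta_W$, since $u(S)+u(T)\ge2$. Their intersection is $\Delta_S+\Delta_T$: on the intersection, $u(S\setminus T)$ and $u(T\setminus S)$ are at most $1$, and the mass on $S\cap T$ can be split to bring both up to $1$. The defining relation of $\Pi$ gives
$$[\Delta_W]^2+[\Delta_S][\Delta_T]=[\Delta_W][\Delta_S]+[\Delta_W][\Delta_T].$$
Also, a point has class $1$. Therefore
$$(y_{S\cup T}-y_S)(y_{S\cup T}-y_T)=0,\qquad y_{\{a\}}=0.\tag{10}$$

These are the simplicial relations of [LLPP]. We check that they imply (1). Define $z_T\in R$ by $y_S=-\sum_{T\supseteq S}z_T$. Then (10) becomes
$$\sum_{F\supseteq S,\ F\not\supseteq T}\ \ \sum_{G\supseteq T,\ G\not\supseteq S}z_Fz_G=0,\qquad\sum_{T\ni a}z_T=0.$$
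Every pair $F,G$ in the double sum is incomparable. If $S,T$ are incomparable, one term is $z_Sz_T$, and all others have $|F|+|G|>|S|+|T|$. Descending induction gives $z_Sz_T=0$. So $x_T\mapsto z_T$ defines the required homomorphism $\psi$.

*It is surjective.* We use the signed Minkowski decomposition of [ABD], whose proof is short. Given $M$, define integers $c_S$ by Möbius inversion from
$$\sum_{\emptyset\ne S\subseteq Y}c_S=\operatorname{rk}E-\operatorname{rk}(E\setminus Y).$$
Then $\operatorname{rk}X=\sum_Sc_S\min\{1,|X\cap S|\}$, a combination of the rank functions belonging to the $\Delta_S$. By the greedy algorithm, the support function of a matroid polytope depends linearly on the rank function. Hence
$$P_M+\sum_{c_S<0}|c_S|\,\Delta_S=\sum_{c_S>0}c_S\,\Delta_S.$$
Each $h_S$ is nilpotent, so $1+h_S$ is a unit of $A$. It follows that $[P_M]=\psi\big(\prod_S(1+h_S)^{c_S}\big)$.

*It is injective.* Lemma 2 for the flag $(\emptyset\subsetneq E)$ gives $\Phi(h_E^{n-1})=v_{U_{1,n}}$. So $h_E^{n-1}$ generates the top degree $A^{n-1}$. Let $0\ne a\in A$. Apply the perfect pairing to the lowest nonzero homogeneous component of $a$. It gives a homogeneous $b$ with $ab=c\,h_E^{n-1}$ for some integer $c\ne0$. Then
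$$\operatorname{vol}\psi(ab)=c\sum_{k=0}^{n-1}(-1)^{n-1-k}\binom{n-1}{k}k^{n-1}\operatorname{vol}\Delta_E=c\,(n-1)!\operatorname{vol}\Delta_E\ne0.$$
Hence $\psi(a)\ne0$. This completes the proof of the Theorem. ∎

**Hampe's isomorphism.** Over $\mathbb Q$, the finite sums $\log(1+y_S)$ also satisfy (10), since $\log(1+y)-\log(1+y')$ is a multiple of $y-y'$ for nilpotent $y,y'$. So $h_S\mapsto\log[\Delta_S]$ defines a homomorphism $A\otimes\mathbb Q\to R\otimes\mathbb Q$. Its image contains the generators $[\Delta_S]$, so it is surjective, and hence bijective by dimension. Its inverse, followed by $\Phi$, sends $[\Delta_S]$ to $\exp(v_{H_S})$. This is the isomorphism used in [H].

## Appendix. The explicit expansion

This appendix is not used above. Let $M$ be loopless. Let $C,C'$ range over the chains of cyclic flats of $M$ that contain the least and the greatest cyclic flat. Let $M_C$ be the nested matroid whose cyclic flats are the members of $C$, with their ranks in $M$. We prove Hampe's formula [H, Theorem 3.12]:
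$$v_M=\sum_C\lambda_C\,v_{M_C},\qquad\lambda_C=\sum_{C'\supseteq C}(-1)^{|C'\setminus C|}.$$
Here $\lambda_C=-\mu(C,\hat1)$ in the poset of these chains with a top element adjoined. We keep Hampe's idea of contracting a poset by joins, but apply it to rank conditions. See [FF] for the version for polytopes.

For a chain $X_1\subseteq\dots\subseteq X_m$ and integers $k_i$, let $\varphi$ be the indicator function of the matroids with $\operatorname{rk}X_i\ge k_i$ for all $i$. For a fixed flag $\mathcal F$, the function $M\mapsto v_M(\mathcal F)$ is an integer combination of such functions. To see this, expand
$$v_M(\mathcal F)=\prod_{j=0}^r\mathbf 1[\operatorname{rk}F_j=j]\ \prod_{j=0}^{r-1}\ \sum_{F_j\subseteq X\subseteq F_{j+1}}(-1)^{|X\setminus F_j|}\,\mathbf 1[\operatorname{rk}X=j],$$
where the inner sum tests whether $F_j$ is closed in $F_{j+1}$. It therefore suffices to prove $\varphi(M)=\sum_C\lambda_C\varphi(M_C)$.

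Put $g_i(Y)=\operatorname{rk}Y+|X_i\setminus Y|$, so that $g_i(Y)\ge\operatorname{rk}X_i$. Call a cyclic flat $Z$ *bad* if $g_i(Z)<k_i$ for some $i$. By (8), $\varphi(M)=1$ exactly when no cyclic flat is bad, and $\varphi(M_C)=1$ exactly when no member of $C$ is bad. If the least or greatest cyclic flat is bad, both sides vanish. Otherwise, interchanging the sums over $C$ and $C'$ gives
$$\sum_C\lambda_C\varphi(M_C)=\sum_K(-1)^{|K|},$$
where $K$ runs over all chains of bad cyclic flats, including the empty chain. If none is bad, this is $1$, as required.

Otherwise, let $i$ be least with $\operatorname{rk}X_i<k_i$. By (8), there is a cyclic flat $Z^*$ with $g_i(Z^*)=\operatorname{rk}X_i$, and it is bad. If $g_l(Z)<k_l$, then $l\ge i$. Submodularity and $X_i\subseteq X_l$ give
$$g_l(Z\cup Z^*)\le g_l(Z)+g_i(Z^*)-g_i(Z\cap Z^*)\le g_l(Z).$$
So the cyclic flat $f(Z)=\operatorname{cl}(Z\cup Z^*)$ is bad too. A poset with an order-preserving self-map satisfying $Z\le f(Z)\ge Z^*$ for all $Z$ is contractible [Q, §1.5]. Hence $\sum_K(-1)^{|K|}=0=\varphi(M)$. ∎
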